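\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[Edgeworth expansions for sums of rank correlations]{Edgeworth expansions of every order for sums of rank correlations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leung and Drton proposed to test the independence of $m$ continuous variables, observed $n$ times, with sums or sums of squares of pairwise rank correlations. They proved asymptotic normality under the null hypothesis for kernels that have order of degeneracy one or two and satisfy an additional assumption. We show that the null distributions have Edgeworth expansions of every order, for every rank-based kernel and with no relation imposed between $m$ and $n$. The remainder cannot be improved in general. For the sum of squared Kendall's taus, for instance, $J$ correction terms leave an error of exact order $m^{-J-1}+n^{-J-1}+m^{-1}n^{-3}$, where the last term is due to discreteness. For the standard rank correlations, and under a subexponential growth condition, we also expand the individual point probabilities to every order.
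\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose we have $n$ independent observations of a random vector $(X^{(1)},\dots,X^{(m)})$ with continuous marginal distributions, and consider the hypothesis
\[
H_0:\ \text{the $m$ coordinates are mutually independent}.
\]
We ask how accurately the null distributions of rank statistics for $H_0$ can be described when both $m$ and $n$ are large.

For Gaussian data, \citet{Schott} based a test on the sum of squared Pearson correlations, and \citet{ChenShao} bounded its distance from normality. \citet{LD} replaced Pearson's correlation with a rank-based U-statistic with kernel $h$. They introduced a centered sum of squares $S_h$, an unbiased variant $T_h$, and a plain sum $Z_h$. Their main result, Theorem~4.1, states that all three are asymptotically normal as $m,n\to\infty$, provided that $h$ has order of degeneracy $d\le2$ and satisfies their Assumption~2.2. Later work on max-sum and $L_q$ versions of the tests also treats $d\le 2$ \citep{Wang,Zhao}. Having observed size distortions in simulations, Leung and Drton asked for a Berry--Esseen bound or an Edgeworth expansion (their Section~6.2).

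Several general results bear on the first of these. The bounds in de Jong's theorem \citep{PS,Dobler} can be applied with the $m$ rank vectors as the sample. \citet{CD} give Gaussian approximations for norms of non-degenerate vector-valued U-statistics, including the vector of Kendall's taus, and \citet{Liu} obtain sharp rates for a fixed degenerate kernel. These are first-order approximations. Higher-order results exist for a single rank correlation \citep{Praskova,Schneller}, and for asymptotically linear symmetric statistics under Cram\'er's condition \citep{BGZ,BG}. We know of no expansion for $S_h$, $T_h$ or $Z_h$ with growing $m$. These statistics are discrete, and as U-statistics in the $m$ rank vectors they have no linear part and a kernel that changes with $n$.

We prove expansions of every order, uniformly in $m$ and $n$, for all three statistics and all rank-based kernels (Theorem~\ref{thm:main}). To illustrate, let $Y$ be the standardized sum of squared Kendall's taus. The first correction gives
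\[
P(Y\le u)=\Phi(u)-\frac23\Big(\frac1m+\frac1n\Big)(u^2-1)\Phi'(u)+O\big(m^{-2}+n^{-2}\big),
\]
where $\Phi$ is the standard normal distribution function. With $J$ corrections the error has exact order $m^{-J-1}+n^{-J-1}+m^{-1}n^{-3}$ (Theorem~\ref{thm:sharp}). The last term is the order of the atoms of $Y$, which no continuous approximation can resolve. We therefore also expand the atoms themselves (Theorem~\ref{thm:local}).

The proofs rest on two estimates. The first bounds all cumulants, and it is used in the manner of \citet{SS}. The second bounds the characteristic function up to frequencies of the order of the inverse lattice span. It combines a symmetrization that goes back to \citet{Gotze}, iterated differences as used for subgraph counts by \citet{Berkowitz} and \citet{SahSawhney}, and the principle that representations of large dimension have small matrix coefficients \citep{Gowers}.

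Section~\ref{sec:rank} describes the structure of rank-based kernels, and Section~\ref{sec:stat} recalls the test statistics. Section~\ref{sec:null} contains the expansions. Section~\ref{sec:opt} treats their optimality and the local version, and Section~\ref{sec:disc} lists what remains open. The appendices contain the remaining proofs.

\subsection{Notational convention}
All probabilities are computed under $H_0$. Since only ranks matter, we take the data to be an $n\times m$ matrix of independent uniform variables on $[0,1]$, with columns $\mathbf X^{(1)},\dots,\mathbf X^{(m)}$. Ties are ignored. Two generic independent columns are written $x$ and $y$, their rows are $z_i=(x_i,y_i)$, and $\E_y$ integrates over $y$ only. We put $[n]=\{1,\dots,n\}$ and $x_A=(x_i)_{i\in A}$. The symmetric group is $\mathfrak S_n$, and $\|\cdot\|_q$ is the $L^q$ norm.

Positive constants $c$ and $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the kernel and on the order $J$ of the expansion. We write $M=\min(m,n)$ and call a quantity \emph{negligible} if it is $O(\exp(-M^c))$.

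\section{Rank correlations as U-statistics}\label{sec:rank}

Throughout, $h(z_1,\dots,z_k)$ is a nonzero kernel of degree $k$ with mean zero. It is symmetric in its $k$ arguments and \emph{rank-based}, meaning that it depends only on the rankings of $x_1,\dots,x_k$ and of $y_1,\dots,y_k$. It need not be symmetric in $x$ and $y$. The associated rank correlation is
\[
U_h(x,y)=\binom nk^{-1}\sum_{\mathbf i\subset[n],\,|\mathbf i|=k}h(z_{\mathbf i}).
\]

A function $F(x,y)$ has a unique orthogonal decomposition $F=\sum_{A,B}F_{A,B}$ in which the \emph{component} $F_{A,B}$ depends only on $(x_A,y_B)$ and integrates to zero in each of these variables. The usual canonical functions of $h$ are $h_{(j)}=\sum_{A\cup B=[j]}h_{A,B}$, and the \emph{order of degeneracy} is $d=\min\{j:h_{(j)}\ne0\}$. With $j=|A\cup B|\le k$, and after relabelling rows,
\begin{equation}\label{eq:comp}
(U_h)_{A,B}=\frac{k(k-1)\cdots(k-j+1)}{n(n-1)\cdots(n-j+1)}\,h_{A,B}.
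\end{equation}
The following four kernels are those considered by \citet{LD}.

\begin{example}[Kendall's tau]\label{ex:first}
The kernel $h_\tau=\sgn(x_1-x_2)\sgn(y_1-y_2)$ has $k=2$ and $d=1$.
\end{example}

\begin{example}[Spearman's rho]
The leading part of Spearman's $\rho_s$ has the kernel
$h_{\hat\rho}=\frac12\sum_{\pi\in\mathfrak S_3}\sgn(x_{\pi_1}-x_{\pi_2})\sgn(y_{\pi_1}-y_{\pi_3})$, with $k=3$ and $d=1$.
\end{example}

\begin{example}[Hoeffding's $D$]
Let $\phi(x)=(1_{x_2\le x_1}-1_{x_3\le x_1})(1_{x_4\le x_1}-1_{x_5\le x_1})$. The kernel $h_D=\frac1{480}\sum_{\pi\in\mathfrak S_5}\phi(x_\pi)\phi(y_\pi)$ of \citet{Hoeffding} has $k=5$ and $d=2$.
\end{example}

\begin{example}[Bergsma and Dassios' $t^*$]\label{ex:last}
Four numbers partition $[4]$ into two pairs, namely the indices of the two smallest and of the two largest. The kernel $h_{t^*}$ of \citet{BD} equals $2/3$ if $x$ and $y$ give the same unordered partition, and $-1/3$ otherwise. Here $k=4$ and $d=2$.
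\end{example}

We write $F^{(pq)}=F(\mathbf X^{(p)},\mathbf X^{(q)})$. Our first lemma is a variant of Lemma~2.1 of \citet{LD}.

\begin{lemma}\label{lem:indep}
Let $F(x,y)$ be rank-based and symmetric in $z_1,\dots,z_n$. The collection of all $F^{(pq)}$ is independent of any single column. Two subcollections that have at most one column in common are independent.
\end{lemma}

\begin{lemma}\label{lem:structure}
Every kernel $h$ as above has the following properties.
\begin{enumerate}
\item[(i)] $h_{A,B}=0$ whenever $\min(|A|,|B|)<d$.
\item[(ii)] If $h_{(j)}\ne0$, then $h_{A,B}\neq0$ for some $A,B$ with $A\cup B=[j]$ and $A\cap B\ne\emptyset$.
\item[(iii)] $d<k$ and $h_{(d+1)}\ne0$.
\end{enumerate}
\end{lemma}

Part (i) says that Assumption~2.2 of \citet{LD} always holds. It is closely related to the decomposition of pattern densities by \citet{EZ}. Direct proofs of both lemmas are in Appendix~\ref{app:rank}.

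\section{Test statistics}\label{sec:stat}

Let $\mu_h=\E U_h^2$, and let $h^W$ be the kernel of degree $2k$ obtained by symmetrizing $h(z_1,\dots,z_k)h(z_{k+1},\dots,z_{2k})$. Each statistic of Leung and Drton has the form
\[
V=\sum_{1\le p<q\le m}F^{(pq)}.
\]
The following table gives $F$ and defines a kernel $f$ of degree $K$ and an integer $\nu$:
\[
\begin{array}{c|cccc}
V&F&f&K&\nu\\ \hline
S_h&U_h^2-\mu_h&h^W&2k&2d\\
T_h&U_{h^W}&h^W&2k&2d\\
Z_h&U_h&h&k&d
\end{array}
\]
We abbreviate $S_{h_\tau}$ to $S_\tau$, and similarly in the other cases. With $\sigma^2=\E F^2$, Lemma~\ref{lem:indep} gives $\Var V=\binom m2\sigma^2$.

One more integer describes how finely the values of $F$ are spread. Let $k_*$ be the largest integer at which a chain
\begin{equation}\label{eq:chain}
\nu=j_0<j_1<\dots<j_b=k_*,\qquad f_{(j_i)}\ne0,\quad j_{i+1}\le2j_i,
\end{equation}
can end. We allow $b=0$, so that $\nu\le k_*\le K$ by the next lemma, which is proved in Appendix~\ref{app:stat}.

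\begin{lemma}\label{lem:stat}
\begin{enumerate}
\item[(i)] The kernel $f$ has order of degeneracy $\nu$, and $F=U_{f_n}$ for a rank-based kernel $f_n=f+O(1/n)$ of degree $K$. There is an $n_0$ such that $\sigma^2\asymp n^{-\nu}$ for $n\ge n_0$.
\item[(ii)] If $h_{(k)}\ne0$ and $k\le2d+1$, then $k_*=K$ for all three statistics. This is the case in Examples~\ref{ex:first}--\ref{ex:last}.
\end{enumerate}
\end{lemma}

\section{Asymptotic expansions of the null distributions}\label{sec:null}

Let $Y=V/\sqrt{\Var V}$, and let $\kappa_r$ be its $r$th cumulant. These cumulants depend only on $h$, $m$ and $n$. Define polynomials $P_j$ and the Edgeworth approximation $\Phi_J$ by
\[
\exp\Big(\sum_{r\ge3}\frac{\kappa_r\zeta^r}{r!}\,\epsilon^{r-2}\Big)=\sum_{j\ge0}P_j(\zeta)\epsilon^j,
\qquad
\Phi_J(u)=\sum_{j=0}^JP_j\Big(-\frac{d}{du}\Big)\Phi(u),
\]
where the first identity is one of formal power series in $\epsilon$. Thus $\Phi_0=\Phi$ and $\Phi_1(u)=\Phi(u)-\kappa_3(u^2-1)\Phi'(u)/6$. Put
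\[
\mathcal E_J=\sup_{u\in\mathbb R}|P(Y\le u)-\Phi_J(u)|
\]
and
\[
\varepsilon_n=\begin{cases}n^{-1}&\text{if $\nu$ is even},\\ n^{-1/2}&\text{if $\nu$ is odd},\end{cases}
\qquad \delta=\frac1m+\varepsilon_n,\qquad \ell=\frac1{m\,n^{k_*-\nu/2}}.
\]
In particular, $\delta=1/m+1/n$ for every $S_h$ and $T_h$.

\begin{theorem}\label{thm:main}
Let $h$ be any nonzero symmetric rank-based kernel with mean zero, and let $V$ be $S_h$, $T_h$ or $Z_h$. For every $J\ge0$ there is a constant $C=C(h,J)$ such that, under $H_0$,
\[
\mathcal E_J\le C\,(\delta^{J+1}+\ell)\qquad\text{for all }m\ge2,\ n\ge n_0 .
\]
\end{theorem}

The case $J=0$ gives asymptotic normality as $m,n\to\infty$ for every kernel. It contains Theorem~4.1 of \citet{LD}, whose scaling factors are the leading terms of $(\Var V)^{-1/2}$. For the four standard kernels, the values of $m\ell$ are as follows:
\[
\begin{array}{c|cccc}
&h_\tau&h_{\hat\rho}&h_D&h_{t^*}\\ \hline
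S_h,\ T_h&n^{-3}&n^{-5}&n^{-8}&n^{-6}\\
Z_h&n^{-3/2}&n^{-5/2}&n^{-4}&n^{-3}
\end{array}
\]
Spearman's $\rho_s$ itself is a U-statistic with a centered rank-based kernel $h_{\hat\rho}+O(1/n)$. The proof below applies without change to the centered sum of its squares, with the parameters of $S_{\hat\rho}$.

For the first two approximations the term $\ell$ can be dropped, and higher degeneracy improves the rate.

\begin{corollary}\label{cor:BE}
Let $\rho_n$ equal $n^{-1}$ for $S_h$, $n^{-d}$ for $T_h$, and $n^{-d/2}$ for $Z_h$. Then
\[
\mathcal E_0\le C(m^{-1}+\rho_n)\qquad\text{and}\qquad\mathcal E_1\le C(m^{-1}+\rho_n)^2 .
\]
\end{corollary}

The corollary is proved in Appendix~\ref{app:null}. There we also establish the two estimates behind the theorem. Lemma~\ref{lem:cum} gives
\begin{equation}\label{eq:cum}
|\kappa_r|\le(Cr)^{Cr}\delta^{r-2}\qquad(r\ge3),
\end{equation}
and Lemma~\ref{lem:cf} gives
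\begin{equation}\label{eq:cf}
|\E e^{\I tY}|\le e^{-ct^2}+Ce^{-M^c}\qquad(|t|\le c/\ell).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $M^{-1}\le\delta\le2M^{-1/2}$. By \eqref{eq:cum}, $\Phi_J$ and $\Phi_J'$ are bounded. We may therefore assume that $M$ is large.

Fix a small $\gamma>0$ and an even integer $R\asymp\delta^{-\gamma}$. Put $t_0=e^{-2}\sqrt R$ and $\Lambda(\zeta)=\sum_{r=3}^R\kappa_r\zeta^r/r!$. If $\gamma$ is small enough, then $(CR)^C\sqrt R\le\delta^{-1/6}$ for the constant in \eqref{eq:cum}. For complex $|\zeta|\le\sqrt R$, the $r$th term of $\Lambda(\zeta)$ then has modulus at most
\[
|\zeta|\,\delta^{r-2-r/6}\le|\zeta|\,\delta^{(r-2)/2},
\]
and these bounds sum to at most $1$.

The entire function $\exp(\zeta^2/2+\Lambda(\zeta))$ has Taylor coefficients $\E Y^r/r!$ for $r\le R$. By Cauchy's estimate, its $r$th coefficient has modulus at most $e^{R/2+1}R^{-r/2}$ for every $r$. For $|t|\le t_0$ it follows that
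\begin{equation}\label{eq:taylor}
|t|^R\,\E Y^R/R!\le C|t|e^{-R},
\end{equation}
and the same bound holds for the sum of the Taylor terms with $r\ge R$ at $\zeta=\I t$. Hence
\[
\E e^{\I tY}=\exp\big(-t^2/2+\Lambda(\I t)\big)+O(|t|e^{-R}).
\]
The terms of $\Lambda(\I t)$ with $r\ge2J+4$ sum to $O(|t|\delta^{J+1})$. Expand the exponential of the other terms to order $J$. By \eqref{eq:cum}, each product $\kappa_{r_1}\cdots\kappa_{r_b}$ with $\sum_i(r_i-2)>J$ is $O(\delta^{J+1})$. Thus, for $|t|\le t_0$,
\begin{equation}\label{eq:low}
\Big|\E e^{\I tY}-e^{-t^2/2}\sum_{j=0}^JP_j(\I t)\Big|\le C\delta^{J+1}(|t|+|t|^C)e^{-t^2/2}+C|t|e^{-R}.
\end{equation}

Let $t_1=\min(\delta^{-J-1},c/\ell)$. Esseen's smoothing inequality \citep[Section~XVI.3]{Feller} gives
\[
\mathcal E_J\le C\int_{-t_1}^{t_1}\Big|\E e^{\I tY}-e^{-t^2/2}\sum_{j=0}^JP_j(\I t)\Big|\frac{dt}{|t|}+\frac C{t_1}.
\]
The range $|t|\le t_0$ contributes $O(\delta^{J+1})$ by \eqref{eq:low}. On the remaining range both transforms are negligible, by \eqref{eq:cf} and because $t_0\ge M^c$. As $\log t_1\le C\log M$, this range contributes a negligible amount.
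\end{proof}

\section{Aspects of optimality}\label{sec:opt}

\subsection{Exact order of the remainder}
Neither term in Theorem~\ref{thm:main} can be reduced in general, for any $J$.

\begin{theorem}\label{thm:sharp}
Let $\alpha=4$ if $V$ is one of $S_\tau,T_\tau,S_{\hat\rho},T_{\hat\rho}$, and let $\alpha=160/49$ if $V$ is $Z_D$ or $Z_{t^*}$. In these six cases
\[
\kappa_3=\frac\alpha m+\frac4n+O(m^{-2}+n^{-2}).
\]
Moreover, for each $J\ge0$ and all sufficiently large $M$,
\[
\mathcal E_J\asymp m^{-J-1}+n^{-J-1}+\ell .
\]
\end{theorem}

It is also not possible to replace $k_*$ by the degree $K$ for all kernels.

\begin{example}
Let $h'$ be the product of the signs of the rank permutations of $x_1,\dots,x_6$ and $y_1,\dots,y_6$. Its order of degeneracy is $5$. Define $h$ by $U_h=U_{h_\tau}+U_{h'}$. Then $h_{(3)}=h_{(4)}=0$, so $Z_h$ has $k_*=2$ and $\ell=m^{-1}n^{-3/2}$. Let $m\to\infty$ with $m=o(\sqrt n)$. The standard deviation of $Z_h-Z_\tau$ is $O(mn^{-5/2})$, which is of smaller order than the span $\binom n2^{-1}$ of a lattice carrying $Z_\tau$. After standardization, the middle halves of the lattice gaps in $[-1,1]$ form $O(1/\ell)$ intervals. Their total probability tends to zero, while their $\Phi_J$-mass stays bounded below. Hence $\mathcal E_J\ge c\ell$.
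\end{example}

\subsection{Point probabilities}
Suppose that $h$ takes rational values, and rescale it to take integer values. Let $F^\sharp$ be
\[
\Big(\sum_{\mathbf i}h(z_{\mathbf i})\Big)^2,\qquad\sum_{\mathbf i\cap\mathbf j=\emptyset}h(z_{\mathbf i})h(z_{\mathbf j}),\qquad\text{or}\qquad\sum_{\mathbf i}h(z_{\mathbf i})
\]
for $S_h$, $T_h$ or $Z_h$, respectively. Then $V^\sharp=\sum_{p<q}(F^\sharp)^{(pq)}$ is an integer-valued affine function of $V$. Let $\varsigma$ be its standard deviation.

\begin{theorem}\label{thm:local}
Suppose that $h$ is integer-valued and $k_*=K$. There are an integer $Q\ge1$ and a constant $c>0$, not depending on $m$ or $n$, with the following property. For every $J\ge0$, if $n\ge n_0$ and $\log(mn)\le M^c$, then
\[
\sup_{v\in\mathbb Z}\Big|\varsigma P(V^\sharp=v)-Q\,P(V^\sharp\equiv v\bmod Q)\,\Phi_J'\Big(\frac{v-\E V^\sharp}{\varsigma}\Big)\Big|\le C\delta^{J+1}.
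\]
\end{theorem}

By Lemma~\ref{lem:stat}, this covers all twelve statistics formed from Examples~\ref{ex:first}--\ref{ex:last}. The arithmetic factor is needed. For Kendall's tau and odd $m$, for instance, the total number of discordant pairs is always even. Both theorems of this section are proved in Appendix~\ref{app:opt}.

\section{Discussion}\label{sec:disc}

The normal limits of Leung and Drton are the first terms of complete expansions, which need no condition on the kernel beyond its being rank-based. The coefficients do not involve the marginal distributions, so no estimation is required to use them.

Two questions remain open. First, we have matching lower bounds only for the six statistics in Theorem~\ref{thm:sharp}. For others $\delta^{J+1}$ can be too large, as Corollary~\ref{cor:BE} shows. Applying Theorem~\ref{thm:main} with a larger $J$ reduces this question, up to the term $\ell$, to computing finitely many cumulants. Second, unlike Theorem~\ref{thm:main}, the local theorem restricts the relative growth of $m$ and $n$. We have not determined whether this restriction can be removed.

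\appendix

\section{Technical lemmas}\label{app:tech}

The first lemma is a standard moment inequality.

\begin{lemma}\label{lem:mom}
Let $\xi=\sum_{|S|\le L}\xi_S$ be a function of finitely many independent variables, where $\xi_S$ depends only on the variables indexed by $S$ and integrates to zero in each of them. For $q\ge2$,
\[
\|\xi\|_q\le q^L\Big(\sum_S\|\xi_S\|_q^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Martingale differences satisfy $\|\sum_iD_i\|_q\le(q-1)\|(\sum_iD_i^2)^{1/2}\|_q$ \citep{Burkholder}, and hence $\|\sum_iD_i\|_q^2\le q^2\sum_i\|D_i\|_q^2$. Apply this with $D_0=\xi_\emptyset$ and $D_i=\sum_{\max S=i}\xi_S$. Given the $i$th variable, $D_i$ has the same form as $\xi$ with $L-1$ in place of $L$. Induction on $L$ and Minkowski's inequality in $L^{q/2}$ finish the proof.
\end{proof}

For $w\in\mathfrak S_n$, let $wx$ be the column $x$ with its rows permuted by $w$. The next lemma turns sensitivity on average into a bound that holds with high probability.

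\begin{lemma}\label{lem:rep}
Let $g(x,y)$ be rank-based, symmetric in $z_1,\dots,z_n$, and of modulus one. Let $w$ be a product of $s$ disjoint transpositions, with $s\ge2$ even. Put $N=\lfloor n/2\rfloor$, and suppose that
\[
\E|g(x,y)-g(wx,y)|^2\ge\eta\qquad\text{and}\qquad sL\le\eta N/8
\]
for an integer $L\ge1$. If $\tilde x$ is an independent copy of $x$, then
\[
P\Big(\big|\E_y\,g(x,y)\overline{g(\tilde x,y)}\big|>1-\eta/16\Big)\le2^{2-L}.
\]
\end{lemma}

\begin{proof}
Permuting rows gives a unitary representation $\varrho$ of $\mathfrak S_n$ on the functions of the ranks of $y$. There is a unit vector $\xi$ such that $g(x,\cdot)=\varrho(\pi)\xi$, where $\pi$ is determined by the ranks of $x$ and is uniformly distributed. Let $\xi=\sum_\lambda\xi_\lambda$ be the isotypic decomposition, and let $d_\lambda$ and $\chi_\lambda$ be the dimension and character of the irreducible representation $\lambda$. Schur's lemma gives
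\begin{equation}\label{eq:schur}
\eta\le\E\|(1-\varrho(w))\varrho(\pi)\xi\|^2=2\sum_\lambda\|\xi_\lambda\|^2\big(1-\chi_\lambda(w)/d_\lambda\big).
\end{equation}

Suppose $d_\lambda<2^L$. Restrict $\lambda$ to the subgroup generated by $N$ disjoint transpositions, whose characters are indexed by subsets $\Omega\subset[N]$. Conjugation in $\mathfrak S_n$ permutes these transpositions arbitrarily. So if $\Omega$ occurs, then all sets of the same size occur, and $\binom N{|\Omega|}\le d_\lambda$. Since $\eta\le4$, we have $L\le N/4$ and $\binom NL\ge2^L$. Therefore $\Omega$ or its complement has fewer than $L$ elements. A random set of $s$ of the $N$ transpositions misses this smaller set with probability at least $1-sL/N$. In that case the character $\Omega$ equals $1$ on their product, because $s$ is even. All these products are conjugate to $w$, so $1-\chi_\lambda(w)/d_\lambda\le2sL/N$.

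Let $\xi'$ be the sum of the $\xi_\lambda$ with $d_\lambda\ge2^L$. By \eqref{eq:schur}, $\eta\le4sL/N+4\|\xi'\|^2$, so that $\|\xi'\|^2\ge\eta/8$. The Schur orthogonality relations give
\[
\E|\langle\varrho(\pi)\xi',\xi'\rangle|^2\le\sum_{d_\lambda\ge2^L}\|\xi_\lambda\|^4/d_\lambda\le2^{-L}\|\xi'\|^4.
\]
With probability at least $1-2^{2-L}$, this inner product has modulus at most $\|\xi'\|^2/2$, and then $|\langle\varrho(\pi)\xi,\xi\rangle|\le1-\|\xi'\|^2/2$. The expectation over $y$ in the statement has the same law as $\langle\varrho(\pi)\xi,\xi\rangle$.
\end{proof}

\begin{lemma}\label{lem:dist}
Let $\Xi(x,y)$ be a rank-based function with values in $\mathbb Z/Q\mathbb Z$ that is a sum of terms involving at most $L$ rows each. If $\Xi$ is not identically zero, then $P(\Xi\ne0)\ge2^{-L}((2L)!)^{-2}$.
\end{lemma}

\begin{proof}
For a set $S$ of rows, let $\nabla_S\Xi$ be the iterated difference obtained by replacing these rows with independent copies. It vanishes if $|S|>L$. Choose a maximal $S$ for which it is not almost surely zero. By maximality, resampling any other row leaves $\nabla_S\Xi$ unchanged, so it is a function of the $2|S|$ rows involved. It is also a function of the joint ranks of all rows. Given the $2|S|$ rows, every joint ranking compatible with their relative ranks has positive probability. Hence $\nabla_S\Xi$ depends only on these relative ranks, and it is nonzero with probability at least $((2L)!)^{-2}$. Finally, it is a signed sum of $2^{|S|}$ variables distributed as $\Xi$.
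\end{proof}

\section{Proofs for Section~\ref{sec:rank}}\label{app:rank}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Condition on one column and reorder the rows so that this column increases. This changes neither the $F^{(pq)}$ nor the joint law of the other columns, which proves the first claim. Two subcollections that share only this column are conditionally independent given it. By the first claim, they are independent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Write
\[
\Psi_{A,B}=\E[h\mid x_A,y_B]=\sum_{A'\subset A,\,B'\subset B}h_{A',B'}.
\]
These functions, and hence all components of $h$, are polynomials on each region where the orderings of their arguments are fixed.

(i) Let $A=[d-1]$. Let $a$ and $b$ range over the possible ranks of $x_A$ and $y_A$ among all $k$ values. Let $p_a(x_A)$ be the conditional probability of $a$ given $x_A$, and let $\bar h(a,b)$ be the conditional mean of $h$ given $a$ and $b$. Then
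\[
0=\Psi_{A,A}=\sum_{a,b}p_a(x_A)p_b(y_A)\bar h(a,b).
\]
Each $p_a$ is supported on one ordering of $x_A$. On such a region the nonzero $p_a$ are the multinomial probabilities for distributing $k-d+1$ points among the $d$ spacings. They are linearly independent, and so $\bar h=0$. By the symmetry of $h$ in the remaining rows, its conditional mean given $a$ and all ranks of $y$ equals $\bar h(a,b)$. Thus $\Psi_{A,[k]}=0$, and likewise $\Psi_{[k],A}=0$. This proves (i).

For the other two parts, let $\mathcal J_l$ denote the jump of a function across $x_l=x_1$, that is, its limit as $x_l\uparrow x_1$ minus its limit as $x_l\downarrow x_1$. This operation annihilates functions that do not involve both $x_1$ and $x_l$, and functions that are symmetric in them. Suppose $1\in A$. Given $x_A$, a small increase in $x_1$ changes $h$ only if $x_1$ passes some $x_l$ with $l\notin A$. Therefore
\begin{equation}\label{eq:deriv}
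\frac{\partial}{\partial x_1}\Psi_{A,B}=\sum_{l\in[k]\setminus A}\mathcal J_l\Psi_{A\cup\{l\},B}.
\end{equation}

(ii) Suppose that all components with $|A\cup B|=j$ and $A\cap B\ne\emptyset$ vanish. Let $A$ and $B$ be disjoint with union $[j]$. We show that $h_{A,B}=0$. By (i) and symmetry, we may assume $1\in A$. Let $\nabla$ take a difference in each variable of $(x_A,y_B)$ other than $x_1$. Applied to \eqref{eq:deriv}, it leaves
\[
\frac{\partial}{\partial x_1}\nabla h_{A,B}=\sum_{l\notin A}\nabla\mathcal J_lh_{A\cup\{l\},B}.
\]
The terms with $l\in B$ vanish by assumption. Those with $l\notin B$ vanish because $h_{A\cup\{l\},B}$ is then symmetric in $x_1$ and $x_l$. Moreover, $h_{A,B}$ is symmetric in $x_A$ and thus has no jumps in $x_1$. So $\nabla h_{A,B}$ is constant in $x_1$, and integration over $x_1$ shows that it is zero. Integrating out the new variables introduced by $\nabla$ gives $h_{A,B}=0$.

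(iii) Suppose that $d=k$ or $h_{(d+1)}=0$, and take $A=B=[d]$. By (i), $\Psi_{A,B}=h_{A,B}=h_{(d)}$, and also $\Psi_{A\cup\{l\},B}=h_{(d)}$ for every $l\notin A$. By \eqref{eq:deriv} and symmetry, $h_{(d)}$ depends on $x_1,\dots,x_d$ only through their ordering. Its integral over $x_1$ is therefore a linear combination of the $d$ spacings of $x_2,\dots,x_d$ in $[0,1]$, with values of $h_{(d)}$ as coefficients. This integral is zero, and the spacings are linearly independent functions. Hence $h_{(d)}=0$, a contradiction.
\end{proof}

\section{Proofs for Section~\ref{sec:stat}}\label{app:stat}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
(i) The function $(h^W)_{(j)}$ is a combination, with positive coefficients, of the symmetrized products of $h_{(a)}$ and $h_{(b)}$ with $a+b=j$. Symmetrized products of nonzero symmetric kernels are nonzero, since they correspond to products of the nonzero polynomials $\xi\mapsto\langle h_{(a)},\xi^{\otimes a}\rangle$ on $L^2([0,1]^2)$. Thus $h^W$ has order of degeneracy $2d$.

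In the expansion of $U_h^2$, a fraction $1-O(1/n)$ of the pairs of index sets are disjoint. Since $\mu_h=O(1/n)$, this gives $F=U_{f_n}$ for $S_h$. In the other two cases $f_n=f$. By \eqref{eq:comp}, the components of $F$ with $|A\cup B|=\nu$ give $\sigma^2\ge cn^{-\nu}$ for large $n$. The upper bound follows from \eqref{eq:comp} and Lemma~\ref{lem:mom}, which yield $\|U_f\|_2\le Cn^{-\nu/2}$ and $\|U_h\|_4\le Cn^{-d/2}$.

(ii) By Lemma~\ref{lem:structure}(iii), the orders $d,d+1,k$ form a chain \eqref{eq:chain} for $h$, after removing any repetition. The orders $2d,2d+1,2k$ form a chain for $h^W$, because only one symmetrized product contributes to each of them.

It remains to check that $h_{(k)}\ne0$ in the examples. Otherwise $h$ would be a sum of piecewise polynomials that each omit a row. It would then be annihilated by any sequence of jumps and differences that involves all $k$ rows. We exhibit a sequence for which this fails.
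\begin{itemize}
\item For $h_\tau$, the jump across $x_1=x_2$ is $2\sgn(y_1-y_2)$.
\item For $h_{\hat\rho}$, the double jump across $x_1=x_2$ and $y_1=y_3$ is $2$.
\item For $h_{t^*}$, the double jump across $x_1=x_2$ and $y_3=y_4$ is $2$ when $x_3<x_1<x_4$ and $y_1<y_3<y_2$.
\item For $h_D$, only the terms with $\pi_1=1$ survive the jumps across $x_1=x_2$ and $y_1=y_3$. They form a multilinear polynomial of degree four in $\alpha_l=1_{x_l\le x_1}$ and $\beta_l=1_{y_l\le y_1}$. Further differences in $x_4$ and $y_5$ extract the coefficient of $\alpha_2\beta_3\alpha_4\beta_5$, which is $1/30$.\qedhere
\end{itemize}
\end{proof}

\section{Proofs for Section~\ref{sec:null}}\label{app:null}

\subsection{Cumulants}
A \emph{graph} $H$ with $r$ edges is a partition of the $2r$ ends of $r$ labelled directed edges into $v(H)$ vertices, such that no edge is a loop. We call $H$ \emph{2-connected} if it is connected and has no cut vertex. Let $G=n^{\nu/2}F$ for $T_h$ and $Z_h$, and let $G=n^{\nu/2}(F+\mu_h)=(n^{d/2}U_h)^2$ for $S_h$. Attach independent columns to the vertices, and attach $G^{(pq)}$ to each edge from $p$ to $q$. Let $\mathfrak m(H)$ be the expected product of these $r$ variables, and let $\kappa(H)$ be their joint cumulant. By Lemma~\ref{lem:indep},
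\begin{equation}\label{eq:vanish}
\kappa(H)=0\quad\text{unless $H$ is 2-connected}.
\end{equation}

\begin{lemma}\label{lem:cum}
For every graph with $r\ge2$ edges, $|\kappa(H)|\le(Cr)^{Cr}\varepsilon_n^{v(H)-2}$. Consequently, \eqref{eq:cum} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: splitting vertices.} Write $H'\le H$ if $H'$ refines $H$, splitting each vertex $p$ into $b_p\ge1$ parts. Define
\[
\mathfrak c(H)=\sum_{H'\le H}\mathfrak m(H')\prod_p(-1)^{b_p-1}(b_p-1)!\,.
\]
M\"obius inversion gives $\mathfrak m(H)=\sum_{H'\le H}\mathfrak c(H')$, and $\mathfrak c$ is multiplicative over connected components. Group the $H'$ by the edge sets of their components and compare with the moment-cumulant formula. This gives
\begin{equation}\label{eq:conn}
\kappa(H)=\sum_{H'\le H,\ H'\text{ connected}}\mathfrak c(H').
\end{equation}
We claim that, for connected $H$,
\begin{equation}\label{eq:cH}
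|\mathfrak c(H)|\le(Cr)^{Cr}\varepsilon_n^{v(H)-2}.
\end{equation}
It is enough to prove this for 2-connected $H$. Indeed, if $H$ has a cut vertex, then \eqref{eq:vanish} and \eqref{eq:conn} express $-\mathfrak c(H)$ as the sum of $\mathfrak c(H')$ over connected proper refinements, which have more vertices. Iterating produces at most $(Cr)^{Cr}$ terms, since this bounds the number of chains of partitions of $2r$ elements.

\emph{Step 2: configurations.} Let $H$ be 2-connected. Each edge carries one rescaled U-statistic, or two in the case of $S_h$. We call these \emph{factors} and expand each into its components. A \emph{configuration} is a choice of a nonzero component $(A,B)$ for every factor. A \emph{cell} is a pair consisting of a vertex and a row. A factor on an edge from $p$ to $q$ \emph{uses} the cells $(p,i)$ with $i\in A$ and the cells $(q,i)$ with $i\in B$. A use is \emph{paired} if $i\in A\cap B$, and \emph{single} otherwise. By Lemma~\ref{lem:structure}(i), each end of an edge accounts for at least $\nu$ uses.

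A configuration contributes to $\mathfrak c(H)$ only if
\begin{enumerate}
\item[(a)] every cell that is used is used at least twice, and
\item[(b)] at no vertex can the incident edges be divided into two nonempty classes that use disjoint sets of cells at that vertex.
\end{enumerate}
If (a) fails, integrate over the cell that is used once. If (b) fails at $p$, fix the splitting of all other vertices and their columns. The sum over the splittings of $p$ is then a joint cumulant of functions of one column. These functions form two independent classes, so the cumulant is zero.

Let $I$ be the sum of $|A\cup B|$ over all factors, and let $N$ be the number of distinct rows used. By \eqref{eq:comp}, a configuration contributes at most $(Cr)^{Cr}n^{r\nu/2-I}$ in absolute value. Since $N\le Kr$, at most $(Cr)^{Cr}n^N$ configurations use $N$ rows. Thus \eqref{eq:cH} follows once we show that (a) and (b) imply
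\begin{equation}\label{eq:count}
2I-2N-r\nu\ge\begin{cases}2(v(H)-2)&\text{if $\nu$ is even},\\ v(H)-2&\text{if $\nu$ is odd}.\end{cases}
\end{equation}

\emph{Step 3: counting.} The vertices of a 2-connected graph can be ordered so that every vertex other than the first and the last has both a lower and a higher neighbor \citep{LEC}. Fix such an order, and call these $v(H)-2$ vertices \emph{interior}. A use is \emph{upward} or \emph{downward} according to whether the other end of its edge is higher or lower.

From now on we consider only cells that are used. A cell is a \emph{source} if it has no paired downward use, and a \emph{sink} if it has no paired upward use. The lowest cell of each row is a source, and the highest is a sink. So the number of sources plus the number of sinks is at least $2N$. Also, $2I$ is the number of uses plus the number of single uses.

To a cell with $a\ge2$ uses, $b$ of which are single, assign the weight
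\[
a/2+b-1_{\text{source}}-1_{\text{sink}}.
\]
If all uses are paired and have the same direction, the weight is $a/2-1\ge0$. In every other case it is at least $a/2$:
\begin{itemize}
\item if $b=0$ and both directions occur, it equals $a/2$;
\item if $0<b<a$, the cell is not both a source and a sink;
\item if $b=a$, it equals $3a/2-2\ge a/2$.
\end{itemize}
Write the number of uses at the vertex $p$ as $\nu\deg(p)+o_p$, where $o_p\ge0$. Let $\beta(p)$ be $o_p/2$ plus the total weight of the cells at $p$. Equivalently,
\[
\beta(p)=\sum_{\text{cells at }p}(a+b-1_{\text{source}}-1_{\text{sink}})-\nu\deg(p)/2.
\]
Summing over the vertices gives
\begin{equation}\label{eq:beta}
2I-2N-r\nu\ge\sum_p\beta(p),\qquad\text{where }\beta(p)\ge0.
\end{equation}

At an interior vertex, (b) provides a cell with uses in both directions, so $\beta(p)\ge1$. If $\nu$ is even, then $\beta(p)$ is an integer, and we show that it is not $1$. Equality would force $o_p=0$, that cell to have exactly one use in each direction, and every other cell at $p$ to have exactly two uses in a common direction. The number of upward uses at $p$ would then be odd. But $o_p=0$ makes this number a multiple of $\nu$. Hence $\beta(p)\ge2$. This proves \eqref{eq:count} and \eqref{eq:cH}, and the bound on $\kappa(H)$ follows from \eqref{eq:conn}.

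Finally, expand the $r$th cumulant of $n^{\nu/2}V$ by multilinearity. Each of the at most $(2r)^{2r}$ graphs arises at most $m^{v(H)}$ times, and a 2-connected graph has $2\le v(H)\le r$. Since $\Var(n^{\nu/2}V)\asymp m^2$,
\[
|\kappa_r|\le(Cr)^{Cr}\sum_{v=2}^rm^{v-r}\varepsilon_n^{v-2}\le(Cr)^{Cr}\delta^{r-2}.\qedhere
\]
\end{proof}

\subsection{The characteristic function}
For $1\le a\le m/2$, let $x^1,\tilde x^1,\dots,x^a,\tilde x^a,y$ be independent columns, and define the random variables
\[
\Sigma_a=\sum_{p=1}^a\{F(x^p,y)-F(\tilde x^p,y)\},\qquad e_a(\theta)=1-|\E_ye^{\I\theta\Sigma_a}|^2.
\]
In $\E e^{\I\theta V}$, condition on the last $m-a$ columns and apply the Cauchy--Schwarz inequality. Write the resulting squared modulus using independent copies of the first $a$ columns. The integral over the last $m-a$ columns then factorizes, and we obtain
\begin{equation}\label{eq:sym}
|\E e^{\I\theta V}|^2\le\E|\E_ye^{\I\theta\Sigma_a}|^{m-a}\le\E\exp\big(-m\,e_a(\theta)/4\big).
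\end{equation}
Let $\Sigma_a'$ be $\Sigma_a$ with $y$ replaced by an independent copy $y'$. Then
\[
e_a(\theta)=\E_{y,y'}\big[1-\cos\theta(\Sigma_a-\Sigma_a')\big],
\]
and therefore
\begin{equation}\label{eq:mult}
e_a(b\theta)\le b^2e_a(\theta)\qquad\text{for all integers }b.
\end{equation}

\begin{lemma}\label{lem:cf}
There is a $c_0>0$ such that, for each $\theta$ with $|\theta|\le c_0n^{k_*}$, one can choose $a$ so that
\[
m\,e_a(\theta)\ge c\min\{(m\sigma\theta)^2,\,m^{1/4}\}
\]
outside an event of negligible probability, uniformly in $\theta$. Consequently, \eqref{eq:cf} holds.
\end{lemma}

\begin{proof}
The second assertion follows from the first by \eqref{eq:sym} with $\theta=t/\sqrt{\Var V}$. We may assume that $\theta>0$ and that $M$ is large.

\emph{Case 1: $\sigma\theta\le m^{-1/4}$.} Put $\Gamma(x,\tilde x)=\E_yF(x,y)F(\tilde x,y)$. By Lemma~\ref{lem:indep}, $F$ and $\Gamma$ integrate to zero in each column, and $\Gamma(x,x)=\sigma^2$.

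For even $q$, $\E\Gamma^q$ is the expected product of $F$ over the edges of the complete bipartite graph with parts of sizes $2$ and $q$. Expand it into joint cumulants. By \eqref{eq:vanish} and $\E F=0$, a block of edges contributes only if it forms a complete bipartite graph with parts of sizes $2$ and $q'\ge2$. Such a block has $q'+2$ vertices, and the numbers $q'$ sum to $q$. Lemma~\ref{lem:cum} gives
\[
\|\Gamma\|_q\le(Cq)^C\sigma^2n^{-1/2}.
\]
Applied to graphs with two vertices, it likewise gives $\|F\|_q\le(Cq)^C\sigma$.

Now $\E_y\Sigma_a^2-2a\sigma^2$ is a signed sum of values of $\Gamma$ at pairs of distinct columns. Lemma~\ref{lem:mom}, with the columns as variables, yields
\[
\|\E_y\Sigma_a^2-2a\sigma^2\|_q\le(Cq)^Ca\sigma^2n^{-1/2},\qquad\|\E_y\Sigma_a^4\|_q\le\|\Sigma_a\|_{4q}^4\le(Cq)^Ca^2\sigma^4.
\]
Apply Markov's inequality with $q$ of the order of a small power of $M$. Outside an event of negligible probability, $\E_y\Sigma_a^2\ge a\sigma^2$ and $\E_y\Sigma_a^4\le m^{1/8}a^2\sigma^4$. Choose
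\[
a=\big\lfloor\min\{m/2,\ m^{-1/4}(\sigma\theta)^{-2}\}\big\rfloor\ge1.
\]
Since $\E_y\Sigma_a=0$ and $1-\cos u\ge u^2/2-u^4/24$, we get
\[
e_a(\theta)\ge\theta^2\E_y\Sigma_a^2-\theta^4\E_y\Sigma_a^4\ge a(\sigma\theta)^2(1-m^{-1/8}).
\]
Thus $m\,e_a(\theta)\ge c\min\{(m\sigma\theta)^2,m^{3/4}\}$.

\emph{Case 2: $\sigma\theta>m^{-1/4}$.} We take $a=1$. Fix $j$ with $f_{(j)}\ne0$ and an even $s\ge2$ with $(j+1)s\le n$. Choose disjoint sets of rows $I_1,\dots,I_j$, with $|I_1|=2s$ and the others of size $s$. Let $w$ be a product of $s$ disjoint transpositions of $I_1$. Starting from $F(x,y)-F(wx,y)$, take one difference for each of $I_2,\dots,I_j$, by replacing the rows in that set with independent copies. Call the result $D$. We claim that
\begin{equation}\label{eq:D}
c\,s^jn^{-2j}\le\|D\|_2^2\le\|D\|_4^2\le C s^jn^{-2j}.
\end{equation}

For the upper bound, note that these operations annihilate $F_{A,B}$ unless $A\cup B$ meets all of $I_1,\dots,I_j$. So $D$ is a signed sum of $2^j$ variables, each distributed as the sum of the remaining components. There are $O(s^jn^{i-j})$ remaining components with $|A\cup B|=i\ge j$. Each is $O(n^{-i})$, by \eqref{eq:comp} and Lemma~\ref{lem:stat}. Lemma~\ref{lem:mom} gives the upper bound.

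For the lower bound, choose one row from each of $I_1,\dots,I_j$, which can be done in at least $s^j$ ways. By Lemma~\ref{lem:structure}(ii), applied to $f$, we can write the chosen set as $A\cup B$ so that the row from $I_1$ lies in $A\cap B$ and $\|F_{A,B}\|_2\ge cn^{-j}$. The component of $D$ in the original variables $(x_A,y_B)$ is $F_{A,B}$ minus a relabelled copy of $F_{wA,B}$. As $|wA\cup B|=j+1$, the latter is $O(n^{-j-1})$. Orthogonality completes the proof of \eqref{eq:D}.

Since $D$ is a signed sum of $2^{j-1}$ variables distributed as $F(x,y)-F(wx,y)$,
\begin{equation}\label{eq:sens}
\E\big|e^{\I\theta F(x,y)}-e^{\I\theta F(wx,y)}\big|^2\ge4^{1-j}\,\E|1-e^{\I\theta D}|^2.
\end{equation}
Also, $\E|1-e^{\I\theta D}|^2\ge\theta^2\E D^2-\theta^4\E D^4/12$. By \eqref{eq:D}, there are constants $c_1,\eta>0$, common to all $j$, such that the left side of \eqref{eq:sens} is at least $\eta$ whenever
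\[
2^{-j}c_1\le\theta s^{j/2}n^{-j}\le c_1.
\]
Let $L=\lfloor M^{1/(4K)}\rfloor$ and $c_0=2^{-K}c_1$. Let $s$ run through the even integers in $[2,cn/L]$, with $c$ small enough for Lemma~\ref{lem:rep} to apply. Consecutive values of $s$ differ by a factor of at most two, so the above ranges of $\theta$ cover an interval $[C_1(Ln)^{j/2},\,c_0n^j]$. For $\theta$ in this interval, Lemma~\ref{lem:rep} with $g=e^{\I\theta F}$ gives $e_1(\theta)\ge\eta/16$ with probability at least $1-2^{2-L}$.

A smaller $\theta$ has an integer multiple $b\theta$ in the interval, with $b\le2C_1(Ln)^{j/2}/\theta$. By \eqref{eq:mult} and $L^j\le m^{1/4}$, every $\theta\le c_0n^j$ therefore satisfies
\begin{equation}\label{eq:e1}
e_1(\theta)\ge c\,m^{-1/4}\min\{1,\theta^2n^{-j}\}
\end{equation}
outside an event of negligible probability.

Now let $j$ be the first member of the chain \eqref{eq:chain} with $\theta\le c_0n^j$. If $j=\nu$, then $\theta^2n^{-j}\asymp(\sigma\theta)^2>m^{-1/2}$. Otherwise the preceding member is at least $j/2$, so that $\theta^2n^{-j}>c_0^2$. In both cases \eqref{eq:e1} gives $m\,e_1(\theta)\ge cm^{1/4}$.
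\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BE}]
Since $k_*\ge\nu$, we always have $\ell\le\rho_n/m$. For $S_h$ the claim is then immediate from Theorem~\ref{thm:main}.

Consider $T_h$ and $Z_h$, for which $\rho_n=n^{-\nu/2}$ and each edge carries one factor. A 2-connected graph with $r\ge3$ edges and at least $r-1$ vertices is a cycle, or consists of two vertices joined by three paths. Every proper refinement has a vertex of degree one, so $\kappa(H)=\mathfrak c(H)$ by \eqref{eq:conn} and condition (a) in the proof of Lemma~\ref{lem:cum}. Choose the order in Step~3 of that proof so that all interior vertices have degree two. At such a vertex there are at least $\nu$ cells, each used once in each direction, so $\beta(p)\ge\nu$. By \eqref{eq:beta}, $|\kappa(H)|\le(Cr)^{Cr}\rho_n^{v(H)-2}$. Hence, for each fixed $r\ge3$,
\[
\kappa_r=O(\rho_n^{r-2}+m^{-1}\rho_n^{r-3}+m^{-2}).
\]
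Thus $\kappa_3=O(m^{-1}+\rho_n)$, and each higher cumulant is $O((m^{-1}+\rho_n)^2)$. Apply Theorem~\ref{thm:main} with $J=2\nu$, and compare $\Phi_J$ with $\Phi_0$ and $\Phi_1$.
\end{proof}

\section{Proofs for Section~\ref{sec:opt}}\label{app:opt}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In all six cases $\nu=2$, and $g=F/\sigma$ is symmetric in $x$ and $y$. Regard $g$ as an integral operator on $L^2([0,1]^n)$. The 2-connected graphs with three edges are the triple edge and the triangle, so
\begin{equation}\label{eq:k3}
\kappa_3=\binom m2^{-1/2}\big\{\E[g(x,y)^3]+2(m-2)\tr(g^3)\big\}.
\end{equation}

The function $f_{(2)}$ is a positive multiple of $\omega(x_1,x_2)\omega(y_1,y_2)$, where $\omega$ is symmetric, has norm one and integrates to zero in each argument. For the first four statistics, $h_{(1)}$ is proportional to $(2x_1-1)(2y_1-1)$. Thus $\omega(x_1,x_2)=3(2x_1-1)(2x_2-1)$ and $\tr(\omega^3)=1$. For $h_D$ and $h_{t^*}$, the nonzero eigenvalues of $\omega$ are proportional to $l^{-2}$, $l\ge1$ \citep{Hoeffding,NWD}. In these two cases
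\[
\tr(\omega^3)^2=\Big(\sum_ll^{-6}\Big)^2\Big/\Big(\sum_ll^{-4}\Big)^3=\frac{40}{49}.
\]

Let $g_0=\binom n2^{-1/2}\sum_{i<j}\omega(x_i,x_j)\omega(y_i,y_j)$. By \eqref{eq:comp} and Lemmas~\ref{lem:stat} and~\ref{lem:mom}, $\|g-g_0\|_3\to0$. Counting triangles of rows gives $\E[g_0(x,y)^3]\to2^{3/2}\tr(\omega^3)^2$, so $\E[g(x,y)^3]$ has the same limit.

As an operator, $g_0$ is $\binom n2^{-1/2}$ times a projection of rank $\binom n2$. Hence $\tr(g_0^3)=\binom n2^{-1/2}$ and $\tr(g_0^4)=O(n^{-2})$. Also, $\tr(g^4)$ is the joint cumulant of $g$ along a four-cycle, which is $O(n^{-2})$ by Lemma~\ref{lem:cum}. H\"older's inequality for Schatten norms, with exponents $2,4,4$, gives
\[
|\tr(g^3)-\tr(g_0^3)|\le C\|g-g_0\|_2/n.
\]
So $n\tr(g^3)\to\sqrt2$. Mixed moments of the $F^{(pq)}$ are rational functions of $n$, and therefore both limits are attained at the rate $O(1/n)$. Substitution in \eqref{eq:k3} yields the formula for $\kappa_3$.

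The difference $\Phi_{J+1}-\Phi_J$ is a combination of the linearly independent derivatives $\Phi^{(3)},\dots,\Phi^{(3J+3)}$. The last coefficient has modulus $|\kappa_3/6|^{J+1}/(J+1)!$, which is at least $c\delta^{J+1}$ for large $M$. Theorem~\ref{thm:main}, applied with $J+1$, gives
\[
\mathcal E_J\ge c\delta^{J+1}-C(\delta^{J+2}+\ell).
\]
Moreover, $k_*=K$ and $h$ takes rational values, so $Y$ is supported on an arithmetic progression with span of order $\ell$. By Chebyshev's inequality it has an atom of mass at least $c\ell$. As $\Phi_J$ is continuous, $\mathcal E_J\ge c\ell/2$. The two lower bounds together imply $\mathcal E_J\ge c(\delta^{J+1}+\ell)$ for large $M$. The upper bound is Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Only finitely many pairs $(m,n)$ with bounded $M$ satisfy the growth condition, so we may assume that $M$ is large. Up to an additive constant, $F^\sharp$ is $F$ multiplied by a number of order $n^K$. In this proof, $e_a$ and $D$ are formed from $F^\sharp$ instead of $F$, and $\psi(\theta)=\E e^{\I\theta V^\sharp}$. Then $e_a$ has period $2\pi$. Since $k_*=K$, Lemma~\ref{lem:cf} covers an interval $|\theta|\le c_2$, on which it gives $m\,e_a(\theta)\ge c\min\{(\varsigma\theta)^2,m^{1/4}\}$.

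Form $D$ with $j=K$ and $s=2$. Each summand of $F^\sharp$ involves at most $K$ rows, and it survives only if it has one row in each of $I_1,\dots,I_K$. So $D$ is integer-valued and its law does not depend on $n$. By \eqref{eq:D}, it is not zero. Let $Q\ge1$ be a value that $|D|$ takes with positive probability. By \eqref{eq:sens},
\[
\Delta(\theta):=\E\big|e^{\I\theta F^\sharp(x,y)}-e^{\I\theta F^\sharp(wx,y)}\big|^2\ge c\,|1-e^{\I Q\theta}|^2 .
\]
Whenever $\Delta(\theta)$ is bounded below by a positive constant, $\psi(\theta)$ is negligible. This follows from \eqref{eq:sym} and Lemma~\ref{lem:rep} with $L=\lfloor\sqrt n\rfloor$.

Write $\theta=2\pi b/Q+t/\varsigma$, with an integer $0\le b<Q$ and $|t|\le\pi\varsigma/Q$. Let $R$ and $t_0$ be as in the proof of Theorem~\ref{thm:main}. If $|t|\ge c_2\varsigma/Q$, then $\Delta(\theta)\ge c$. If $t_0\le|t|\le c_2\varsigma/Q$, then $e_a(\theta)\ge Q^{-2}e_a(Qt/\varsigma)$ by \eqref{eq:mult} and periodicity, and Lemma~\ref{lem:cf} applies. So $\psi(\theta)$ is negligible for all $|t|\ge t_0$.

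For $|t|\le t_0$ we claim that
\begin{equation}\label{eq:factor}
\psi(\theta)-\psi(2\pi b/Q)\,\psi(t/\varsigma)\quad\text{is negligible}.
\end{equation}
Let $\Xi=b\{F^\sharp(x,y)-F^\sharp(wx,y)\}\bmod Q$. Suppose first that $\Xi$ is not identically zero. Lemma~\ref{lem:dist} with $L=K+4$ gives $\Delta(2\pi b/Q)\ge c$. The standard deviation of $tF^\sharp/\varsigma$ is $|t|\binom m2^{-1/2}$, which tends to zero. Hence $\Delta(\theta)\ge c/2$, and both terms in \eqref{eq:factor} are negligible.

Suppose next that $\Xi$ is identically zero. By symmetry, the same holds for every product of two disjoint transpositions, and these generate the alternating group. So $\chi=\exp(2\pi\I bV^\sharp/Q)$ is a function of the signs of the $m$ rank permutations. These signs are independent of any $n-2$ rows of the data, because exchanging the two remaining entries of a column reverses its sign. For $r<R$, the power $Y^r$ is a sum of functions of at most $KR\le n-2$ rows. Therefore $\E[\chi Y^r]=\E\chi\,\E Y^r$. Taylor's formula and \eqref{eq:taylor} give
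\[
\big|\E[\chi e^{\I tY}]-\E\chi\,\E e^{\I tY}\big|\le C|t|e^{-R},
\]
which proves \eqref{eq:factor}.

We have $\varsigma\le C(mn)^K$. If the exponent in the growth condition is small enough, negligible quantities thus remain negligible when multiplied by $\varsigma$. With $u=(v-\E V^\sharp)/\varsigma$, Fourier inversion shows that $\varsigma P(V^\sharp=v)$ differs by a negligible amount from
\[
\Big(\sum_{b=0}^{Q-1}\psi(2\pi b/Q)e^{-2\pi\I bv/Q}\Big)\cdot\frac1{2\pi}\int_{-t_0}^{t_0}e^{-\I tu}\,\E e^{\I tY}\,dt.
\]
The first factor equals $Q\,P(V^\sharp\equiv v\bmod Q)$. By \eqref{eq:low}, the second is $\Phi_J'(u)+O(\delta^{J+1})$.
\end{proof}

\end{document}
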